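\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\gB}{\mathfrak{B}}
\newcommand{\gD}{\mathfrak{D}}
\newcommand{\gM}{\mathfrak{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}

\title[A Lindeberg--Feller Theorem for Monotonic Independence]
{A Lindeberg--Feller Theorem for Monotonic Independence over a C$^*$-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

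\begin{abstract}
Necessary and sufficient conditions are given for sums of monotonically
independent, possibly unbounded, variables over a unital C$^*$-algebra to
converge to the operator-valued arcsine law. For summands with different
distributions, Lindeberg's condition must be supplemented by a commutation
relation between the limiting partial variances: any two among convergence,
Lindeberg's condition and this relation imply the third. Convergence alone
implies the other two over matrix algebras and in the tracial case, but not in
general. For identically distributed summands an exact criterion is obtained
with no moment hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

Monotonic independence is a notion of non-commutative independence in which
the order of the variables matters. Its central limit law is the arcsine law
(\cite{Mu}). M.~Popa developed the theory for expectations with values in a
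C$^*$-algebra $\gB$. His Central Limit Theorem (\cite{Po}, Theorem 5.3) concerns
centered, identically distributed variables with moments of all orders. Their
normalized sums converge to a variable $Z_\eta$ whose law depends only on the
variance $\eta(b)=\Phi(XbX)$. This operator-valued arcsine law was studied
further in \cite{BPV} and \cite{HS}. General arrays with identically distributed
rows were treated in \cite{AW16}, and quantitative estimates that allow different
distributions were obtained in \cite{Je}, \cite{JL} and \cite{ABT}. The limit
theorems of these last four papers concern bounded operators, and for summands
with different distributions they give sufficient conditions. For $\gB=\C$, exact
conditions for unbounded identically distributed summands are known from
\cite{Wa}, \cite{AW14} and \cite{SH}.

Our aim is to find exact conditions over an arbitrary unital C$^*$-algebra, with
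positive expectations and without boundedness. They differ from the classical
ones, because the limit remembers the order in which the variance was
accumulated. Let $\eta_t$ be the limiting variance accumulated up to time
$t\in[0,1]$. We show that, under Lindeberg's condition, the sums converge to
$Z_{\eta_1}$ if and only if
\[
\eta_s(b_1\eta_t(b_2)b_3)=\eta_t(b_1\eta_s(b_2)b_3)
\]
for all $s,t$ and all $b_1,b_2,b_3\in\gB$. Conversely, under this relation they
converge to $Z_{\eta_1}$ if and only if Lindeberg's condition holds.

The material is divided into seven sections. The second fixes the notation. The
third extends the composition formula for monotone sums to unbounded operators.
The fourth shows that Lindeberg's condition is equivalent to convergence to a
generalized arcsine law in the sense of \cite{Je}, and the fifth determines when
such a law is the law of $Z_\eta$. The sixth section contains the main result,
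Theorem \ref{main}. There we also prove that convergence alone forces both
conditions over matrix algebras and in the tracial case, and that this fails
over $\C^2$. The last section treats identically distributed summands with no
moment hypothesis. In particular, the sums normalized by $\sqrt n$ have a limit
law exactly when the summands are centered and have finite variance.

\section{Preliminaries}

Throughout, $\gB$ is a unital C$^*$-algebra, and $h>0$ means that $h$ is positive
and invertible. For Hilbert modules and regular operators we follow \cite{La}. A
Hilbert $\gB$-bimodule is a right Hilbert module with a unital left action of
$\gB$ by adjointable operators.

\begin{defn}
A \emph{random variable} over $\gB$ is a triple $(\cE,\xi,X)$. Here $\cE$ is a
Hilbert $\gB$-bimodule, $\xi\in\cE$ satisfies $\la\xi,\xi\ra=1$ and $b\xi=\xi b$
for all $b\in\gB$, and $X$ is a regular selfadjoint operator, that is, a densely
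defined symmetric operator with $X\pm i$ onto. We put $\Phi(T)=\la\xi,T\xi\ra$.

The variable has \emph{finite variance} if $\xi\in\dom X$. It is \emph{centered}
if moreover $\la\xi,X\xi\ra=0$, and then its \emph{variance} is the completely
positive map $b\mapsto\la X\xi,bX\xi\ra$.
\end{defn}

By the GNS construction, this includes all selfadjoint elements of a
C$^*$-algebra with a conditional expectation onto $\gB$. The operator $f(X)$ is
defined for bounded continuous $f$. If $f_n\to f$ boundedly and locally
uniformly, then $f_n(X)v\to f(X)v$ for every $v\in\cE$ (\cite{La}, Chapter 10).
We will often use
\[
\chi(x)=\frac{x^2}{1+x^2}.
\]

Every variable is also a variable over $M_d(\gB)$, acting on $M_d(\cE)$, and
linear maps on $\gB$ are applied to matrices entrywise. Let $\bH_y$ be the set of
all $b\in M_d(\gB)$, $d\geq1$, with $\im b\geq y$, and let
$\bH=\bigcup_{y>0}\bH_y$. For $b\in\bH_y$ the resolvent $R(b)=(b-X)^{-1}$ exists
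and has norm at most $1/y$. The Cauchy transform $G_X(b)=\Phi(R(b))$ satisfies
\[
-\im G_X(b)=\la R(b)\xi,(\im b)R(b)\xi\ra\geq G_X(b)^*(\im b)G_X(b),
\]
because the projection onto $\xi\gB$ commutes with $\gB$. Take $v\in\dom X$ with
$\|v-\xi\|<1$. Then $\la(b^*-X)v,R(b)\xi\ra=\la v,\xi\ra$ is invertible, so the
middle term above is invertible by the Cauchy--Schwarz inequality. Hence
$F_X(b)=G_X(b)^{-1}$ exists and $\im F_X(b)\geq\im b$. Also $iyG_X(iy)\to1$ as
$y\to\infty$.

\begin{defn}
We say that $X_n$ \emph{converges in distribution} to $X$, and write $X_n\to X$,
if $G_{X_n}(b)\to G_X(b)$ in norm for every $b\in\bH$. Equivalently,
$F_{X_n}\to F_X$ pointwise. We write $X\sim Y$ if $G_X=G_Y$.
\end{defn}

For bounded $X$ and small $g$ one has $G_X(g^{-1})=\sum_l\Phi(g(Xg)^l)$.
Evaluating this series on matrices supported on the superdiagonal gives the
moments $\Phi(b_0Xb_1\cdots Xb_l)$. For uniformly bounded variables, Vitali's
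theorem therefore shows that convergence of the Cauchy transforms is equivalent
to norm convergence of the moments, the notion used in \cite{Po}. By the GNS
construction, the limit is then realized by a variable with the same bound.

\begin{lemma}\label{res}
Let $b\in\bH_y$, $D(b)=R(b)-b^{-1}$ and $K(b)=bR(b)b-b$.
\begin{enumerate}
\item[(i)] For every vector $v$,
\[
\frac{\|\chi(X)^{1/2}b^{-1}v\|}{2+\|b\|}\leq\|D(b)v\|\leq
\Big(1+\frac{1+\|b\|}{y}\Big)\|\chi(X)^{1/2}b^{-1}v\|.
\]
\item[(ii)] If $h>0$, then $\im D(ih)=D(ih)^*hD(ih)=D(ih)hD(ih)^*$.
\item[(iii)] If $u\in\dom X$, then $K(b)u=bR(b)Xu$, $K(b)^*u=b^*R(b)^*Xu$ and
\[
\la u,K(b)u\ra=\la u,Xu\ra+\la Xu,R(b)Xu\ra .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By the resolvent identity, $U=1+R(b)(i-b)$ has inverse $1+R(i)(b-i)$, and
$D(b)=UX(i-X)^{-1}b^{-1}$. This gives (i). For (ii), expand the products and use
$R^*hR=RhR^*=-\im R$, where $R=R(ih)$. Part (iii) follows from $R(b)(b-X)u=u$ and
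$bR(b)=1+XR(b)$.
\end{proof}

Let $\cP$ be the class of analytic maps $A$ on $\bH$ that preserve the matrix
size, respect direct sums and conjugation by invertible scalar matrices, and
satisfy $\im A\geq0$. Thus $F_X-\id\in\cP$. The first inequality below is a form
of the non-commutative Schwarz--Pick lemma of \cite{Be}.

\begin{lemma}\label{pick}
Let $A\in\cP$, let $b\in\bH_y$ and $b'\in\bH_{y'}$ have the same size, and put
$\delta=\|b-b'\|/\sqrt{yy'}$. Then
\[
\|A(b)-A(b')\|\leq\delta\,\|\im A(b)\|^{1/2}\|\im A(b')\|^{1/2},\qquad
\|A(b')\|\leq(1+\delta)^2\|A(b)\|.
\]
If a sequence in $\cP$ converges at all points $ih$ with $h\geq y_0$, then it
converges on $\bH$, uniformly on compact sets, and these values determine the
limit.
\end{lemma}

\begin{proof}
For $0<s<2/\delta$ the matrix
$\left(\begin{smallmatrix}b&s(b'-b)\\0&b'\end{smallmatrix}\right)$ lies in $\bH$
and is conjugate to $b\oplus b'$ by a scalar matrix. Its image is therefore
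$\left(\begin{smallmatrix}A(b)&s(A(b')-A(b))\\0&A(b')\end{smallmatrix}\right)$.
Positivity of the imaginary part of this image gives the first inequality, which
implies the second. So a sequence in $\cP$ that is bounded at one point is
locally bounded and equicontinuous. For the last assertion, apply Vitali's
theorem first along the lines $z\mapsto i(h+za)$, with $a=a^*$ and $h>y_0$, and
then along the lines $z\mapsto b+z$.
\end{proof}

\section{The map $F$ and monotone sums}

Given $(\cE_1,\xi_1,X_1)$ and $(\cE_2,\xi_2,X_2)$, put
$\cE=\cE_2\otimes_\gB\cE_1$ and $\xi=\xi_2\otimes\xi_1$. The map
$Jv=\xi_2\otimes v$ is an adjointable isometry from $\cE_1$ to $\cE$ that
commutes with $\gB$. The operator $X_2\otimes1$ is regular and selfadjoint
(\cite{La}, Chapter 9). The \emph{monotone sum} is
\[
X_1+X_2=JX_1J^*+X_2\otimes1,
\]
defined on the intersection of the two domains. For bounded variables this is
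the construction of monotonically independent copies in \cite{Po}, Section 4.
The next result is due to Popa \cite{Po} in the bounded case, and to Franz
\cite{Fr} for $\gB=\C$.

\begin{prop}\label{sum}
The monotone sum $S=X_1+X_2$ is a random variable, and
$F_S=F_{X_1}\circ F_{X_2}$.
\end{prop}

\begin{proof}
For $b\in\bH$ put $R=(b-X_2)^{-1}\otimes1$ and $w=F_{X_2}(b)$, so that
$J^*RJ=w^{-1}$. Define
\[
N=X_1(w-X_1)^{-1}w=w(w-X_1)^{-1}w-w,\qquad \widetilde R=R+RJNJ^*R .
\]
Then $J^*\widetilde R=(w-X_1)^{-1}wJ^*R$. Hence $\widetilde R$ maps into
$\dom S$, and
\[
(b-X_2\otimes1)\widetilde R=1+JNJ^*R=1+JX_1J^*\widetilde R .
\]
Thus $(b-S)\widetilde R=1$. The same computation works with $b^*,w^*$, so the
symmetric operator $S$ has $S\pm i$ onto.

If $b=iy$ and $y\to\infty$, then $w=iy+o(y)$. So $N/y\to0$ and $iyR\to1$,
boundedly and strongly. Therefore $iy\widetilde R\to1$ strongly, and $\dom S$ is
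dense. Finally, $G_S(b)=\la\xi_1,J^*\widetilde RJ\xi_1\ra=G_{X_1}(w)$.
\end{proof}

Longer sums are defined by iteration. From now on, all sums of random variables
are monotone sums, taken in the order in which they are written.

The following estimate will be used in Section \ref{iid}. The Schwarz--Pick lemma
is used for the same purpose in the scalar case in \cite{SH}, Section 3.

\begin{lemma}\label{iter}
Let $F-\id\in\cP$ and $b\in\bH_y$, and put $A=k(F-\id)$. Then
\[
\|F^{\circ k}(b)-b-A(b)\|\leq y^{-1}\|F^{\circ k}(b)-b\|\,\|A(b)\|.
\]
\end{lemma}

\begin{proof}
Let $w_j=F^{\circ j}(b)$ and $0\leq j<k$. At both $w_0$ and $w_1$, the imaginary
part of $F^{\circ j}-\id$ is at most $\im(w_k-b)$. Lemma \ref{pick} gives
\[
\|(w_{j+1}-w_j)-(w_1-w_0)\|\leq y^{-1}\|w_1-w_0\|\,\|w_k-b\|.
\]
Summing over $j$ proves the claim.
\end{proof}

\section{Variance profiles and Lindeberg's condition}

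\begin{defn}
A \emph{profile} is a family $(\eta_t)_{0\leq t\leq1}$ of linear maps on $\gB$
such that $\eta_0=0$, the map $\eta_t-\eta_s$ is completely positive for $s<t$,
and $t\mapsto\eta_t(1)$ is norm continuous.
\end{defn}

Completely positive maps $\alpha_j$ satisfy
$\|\sum\alpha_j(b_j)\|\leq\|\sum\alpha_j(1)\|\max\|b_j\|$. Hence, for continuous
$f$, the integral $\int_0^td\eta_s(f(s))$ exists as a norm limit of Riemann sums.
Fix $V>\|\eta_1(1)\|$. If $y^2\geq2V$ and $b\in\bH_y$, the contraction principle
gives a unique continuous path $u_t=u_t(b)$ in $\bH_y$ with
\begin{equation}\label{ode}
u_t=b-\int_0^td\eta_s(u_s^{-1}).
\end{equation}

In this section and in Section \ref{clt}, an \emph{array} consists of centered
variables $X_{n,j}$, $1\leq j\leq k_n$, of finite variance. We write
$\zeta_{n,j}=X_{n,j}\xi_{n,j}$, denote the variance of $X_{n,j}$ by $\eta_{n,j}$,
and put
\[
\eta_n^{(k)}=\sum_{j\leq k}\eta_{n,j},\qquad S_n=X_{n,k_n}+\dots+X_{n,1}.
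\]
The summands are numbered from right to left, so that $F_{X_{n,1}}$ is applied
first in $F_{S_n}$.

\begin{defn}
The array \emph{has the profile} $(\eta_t)$ if there are partitions
$0=t_{n,0}\leq\dots\leq t_{n,k_n}=1$, with mesh tending to $0$, such that
\[
\max_k\|\eta_n^{(k)}(b)-\eta_{t_{n,k}}(b)\|\to0\quad\text{for all }b\in\gB.
\]
It satisfies \emph{Lindeberg's condition} if
\begin{equation}
\sum_j\la b\zeta_{n,j},\chi(X_{n,j})\,b\zeta_{n,j}\ra\to0
\quad\text{for all }b\in\gB.\tag{L}
\end{equation}
\end{defn}

For $\gB=\C$ and bounded total variance, (L) is equivalent to the usual Lindeberg
condition.

Fix an array with profile $(\eta_t)$. We drop the index $n$ where possible, and
$o(1)$ refers to $n\to\infty$. Note that $\max_j\|\zeta_j\|\to0$. On
$\bigoplus_j\cE_j$ consider $X=\bigoplus_jX_j$ and $\zeta=(\zeta_j)_j$. Then
$\|\zeta\|^2\leq V$ for large $n$. Condition (L) says that
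$\|\chi(X)^{1/2}b\zeta\|\to0$, so it is linear in $b$ and passes to matrices.

Sums will be estimated by the Cauchy--Schwarz inequality
\begin{equation}\label{cs}
\Big\|\sum_{j\in I}\la v_j,T_jv'_j\ra\Big\|\leq\|v\|\,\|v'\|\max_j\|T_j\|.
\end{equation}
Approximation by step functions shows that, for continuous $f$ and uniformly in
$k$,
\begin{equation}\label{riem}
\sum_{j\leq k}\eta_{n,j}(f(t_{j-1}))=\int_0^{t_k}d\eta_s(f(s))+o(1).
\end{equation}

\begin{lemma}\label{steps}
Let $b\in\bH_y$, $w_0=b$ and $w_j=F_{X_j}(w_{j-1})$, and let $R_j$ be the
resolvent of $X_j$. Then, uniformly in $k$,
\[
w_k=b-\sum_{j\leq k}\la\zeta_j,R_j(w_{j-1})\zeta_j\ra+o(1).
\]
\end{lemma}

\begin{proof}
Let $w\in\bH_y$ and $H=\la\zeta_j,R_j(w)\zeta_j\ra$. Lemma \ref{res}(iii) gives
$wG_{X_j}(w)w=w+H$, whence
\[
F_{X_j}(w)=w-H+H(w+H)^{-1}H.
\]
For large $n$ we have $\|H\|\leq y/2$, so $\|(w+H)^{-1}\|\leq2/y$. The last term
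equals $\la\zeta_j,T_j\zeta_j\ra$, where
$T_jv=R_j(w)\zeta_j(w+H)^{-1}\la\zeta_j,R_j(w)v\ra$. Since
$\|T_j\|\leq2y^{-3}\|\zeta_j\|^2$, these terms add up to $o(1)$ by \eqref{cs}.
\end{proof}

\begin{lemma}\label{suff}
If \emph{(L)} holds, then $F_{S_n}(b)\to u_1(b)$ whenever $b\in\bH_y$ and
$y^2\geq2V$.
\end{lemma}

\begin{proof}
By Lemma \ref{res}(i), $\|D(c)\zeta\|\to0$ for each $c\in\bH$. Approximate $u$ by
step functions and use \eqref{cs} and \eqref{riem}. This gives, uniformly in $k$,
\[
\sum_{j\leq k}\la\zeta_j,R_j(u_{t_{j-1}})\zeta_j\ra
=\sum_{j\leq k}\eta_{n,j}(u_{t_{j-1}}^{-1})+o(1)=b-u_{t_k}+o(1).
\]
Each $R_j$ has Lipschitz constant $y^{-2}$ on $\bH_y$. Comparison with Lemma
\ref{steps} shows that $e=\max_k\|w_k-u_{t_k}\|$ satisfies $e\leq e/2+o(1)$.
\end{proof}

The map $u_1$ is the transform $F$ of a bounded variable. To see this, write a
completely positive map as $\alpha(b)=\la\zeta,b\zeta\ra$, with $\zeta$ in a
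Hilbert bimodule $\mathcal H$. On $\xi\gB\oplus\mathcal H$ put
$\ell v=\zeta\la\xi,v\ra$. Then $\ell+\ell^*$ is the \emph{Bernoulli variable} of
variance $\alpha$. The Bernoulli variables with variances
$\alpha_j=\eta_{j/n}-\eta_{(j-1)/n}$ form an array with profile $(\eta_t)$. Their
norms tend to $0$, so (L) holds. In the monotone sum the operators $\ell_j$ have
orthogonal ranges and satisfy $\ell_j^*\ell_j\leq\alpha_j(1)$. Therefore
$\|S_n\|\leq2\|\eta_1(1)\|^{1/2}$. By Lemmas \ref{suff} and \ref{pick}, $S_n$
converges to a variable with the same bound.

\begin{defn}
This limit is denoted by $Z[\eta_t]$. For the linear profile $\eta_t=t\eta$ it is
denoted by $Z_\eta$.
\end{defn}

Thus $F_{Z[\eta_t]}=u_1$. For Lipschitz profiles these are the generalized
arcsine laws of \cite{Je}. For a linear profile the Bernoulli variables are
identically distributed, so $Z_\eta$ is the limit in \cite{Po}, Theorem 5.3.

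\begin{lemma}\label{nec}
Suppose that the array has the profile $(\eta_t)$ and that $S_n\to Z[\eta'_t]$,
where $(\eta'_t)$ is a profile with $\eta_1'=\eta_1$. Put
\[
\Theta(b_1,b_2,b_3)=\int_0^1d\eta'_t(b_1\eta'_t(b_2)b_3)
-\int_0^1d\eta_t(b_1\eta_t(b_2)b_3).
\]
Then $\Theta(b^*,a,b)\geq0$ for all $b\in\gB$ and $a\geq0$. If
$\Theta(b^*,1,b)=0$ for all $b$ in a set that spans $\gB$, then \emph{(L)} holds.
\end{lemma}

\begin{proof}
Fix $g>0$ in $M_d(\gB)$. For large $y$ put $c=iyg^{-1}$, $D=D(c)$ and
\[
\Lambda_n=y^3\im\la\zeta,D\zeta\ra,\qquad\lambda_n=\|\Lambda_n\|^{1/2}.
\]
The constants in $O(\cdot)$ will depend only on $g$ and $V$, and $o(1)$ is taken
with $y$ fixed. By Lemma \ref{res}(ii), $\Lambda_n\geq0$, and both $\|D\zeta\|$
and $\|D^*\zeta\|$ are $O(\lambda_ny^{-2})$.

Apply Lemma \ref{steps} with $w_0=c$ and write $\delta_k=w_k-c$. Then
$\delta_k=O(y^{-1})+o(1)$, so
\[
R_j(w_{j-1})=R_j(c)-R_j(c)\delta_{j-1}R_j(c)+O(y^{-5})+o(1).
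\]
Substituting this in Lemma \ref{steps} and using \eqref{cs}, we get
\[
\delta_k=-\eta_n^{(k)}(c^{-1})+O(\lambda_ny^{-2}+y^{-3})+o(1)
\]
and, more precisely for $k=k_n$,
\[
\delta_{k_n}=-\eta_1(c^{-1})-\la\zeta,D\zeta\ra
+\sum_j\eta_{n,j}(c^{-1}\delta_{j-1}c^{-1})+O(\lambda_ny^{-4}+y^{-5})+o(1).
\]
By the previous line and \eqref{riem}, the sum over $j$ equals
$-\int_0^1d\eta_t(c^{-1}\eta_t(c^{-1})c^{-1})$, up to an error of the same form.
On the other hand, two iterations of \eqref{ode} give
\[
F_{Z[\eta'_t]}(c)-c=-\eta_1(c^{-1})
-\int_0^1d\eta'_t(c^{-1}\eta'_t(c^{-1})c^{-1})+O(y^{-5}).
\]
The left side is the limit of $\delta_{k_n}$. Since $c^{-1}=-ig/y$, we obtain
\begin{equation}\label{four}
\Lambda_n=\Theta(g,g,g)+O(\lambda_ny^{-1}+y^{-2})+o(1).
\end{equation}
Hence $\limsup_n\lambda_n$ stays bounded as $y\to\infty$, and then \eqref{four}
shows that $\Theta(g,g,g)\geq0$.

For $a>0$ and $b\in\gB$, take
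\[
g=\begin{pmatrix}\varepsilon^2(1+b^*a^{-1}b)&\varepsilon b^*\\
\varepsilon b&a\end{pmatrix}>0 .
\]
The $(1,1)$ entry of $\Theta(g,g,g)$ is
$\varepsilon^2\Theta(b^*,a,b)+O(\varepsilon^4)$. The first assertion follows.

Under the additional hypothesis, positivity gives $\Theta(b^*,a,b)=0$ for
$0\leq a\leq1$ and $b$ in the spanning set. The Cauchy--Schwarz inequality
extends this to all $b$. Thus $\Theta(g,g,g)=0$ for all $g>0$ in $\gB$, and
\eqref{four} gives $\limsup_n\lambda_n=O(y^{-1})$. By Lemma \ref{res}(i),
\[
\|\chi(X)^{1/2}g\zeta\|\leq y(2+\|c\|)\|D\zeta\|=O(\lambda_n).
\]
The left side does not depend on $y$, so it tends to $0$. The elements $g>0$ span
$\gB$, and (L) follows.
\end{proof}

Taking $\eta'_t=\eta_t$ and recalling Lemma \ref{suff}, we have proved:

\begin{prop}\label{LF}
For an array with profile $(\eta_t)$, one has $S_n\to Z[\eta_t]$ if and only if
\emph{(L)} holds.
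\end{prop}

\section{Profiles of the arcsine law}

Fix a profile $(\eta_t)$ and put $\eta=\eta_1$. For a polynomial $Q$ in a
selfadjoint symbol $x$ with coefficients in $\gB$, let $m_t(Q)$ be its
expectation at the arcsine variable of the stopped profile
$(\eta_{\min(s,t)})_s$. That variable has Cauchy transform $G_t=u_t^{-1}$, and
\eqref{ode} gives $bG_t=1+\big(\int_0^td\eta_s(G_s)\big)G_t$. Expanding in powers
of $b^{-1}$, we obtain
\begin{equation}\label{rec}
m_t(xb_1\cdots xb_l)=\sum_{r=2}^l
\Big(\int_0^td\eta_s\big(m_s(b_1x\cdots xb_{r-1})\big)\Big)
\,m_t(b_rx\cdots xb_l).
\end{equation}
In particular the odd moments vanish, and each moment, as a multilinear map, is
norm continuous in $t$. Let $m_t^0$ denote the moments for the profile $(t\eta)$.
They satisfy $m_t^0(Q)=t^km^0_1(Q)$ if $Q$ is a monomial of degree $2k$.

The normal extensions of the maps $\eta_t$ form a profile over $\gB^{**}$. By
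\eqref{rec}, its moments extend those over $\gB$. They are separately weak$^*$
continuous in the coefficients, because the Riemann sums converge uniformly on
the unit ball. So the equality $m_1=m_1^0$, if it holds over $\gB$, holds over
$\gB^{**}$ and over the bidual of $\gB^{**}$.

\begin{lemma}\label{unif}
Let $\alpha,\lambda$ be nondecreasing functions on $[0,1]$, with $\alpha$
continuous, $\alpha_0=\lambda_0=0$ and $\lambda_1=1$. If
$\int_0^1\alpha_s^k\,d\lambda_s=\alpha_1^k/(k+1)$ for all $k\geq1$, then
$\alpha_t=\alpha_1\lambda_t$ for all $t$.
\end{lemma}

\begin{proof}
We may assume $\alpha_1=1$. Then $\int f(\alpha_s)d\lambda_s=\int_0^1f$ for every
continuous $f$. Functions $0\leq f\leq1$ that vanish on $[\alpha_t,1]$ give
$\lambda_t\geq\alpha_t$. Those that vanish on $[0,\alpha_t]$ give
$1-\lambda_t\geq1-\alpha_t$.
\end{proof}

\begin{thm}\label{rigid}
One has $Z[\eta_t]\sim Z_\eta$ if and only if
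\begin{equation}
\eta_s(b_1\eta_t(b_2)b_3)=\eta_t(b_1\eta_s(b_2)b_3)
\quad\text{for all }s,t\in[0,1],\ b_1,b_2,b_3\in\gB.\tag{S}
\end{equation}
\end{thm}

\begin{proof}
Assume (S). Put $\alpha_j=\eta_{j/n}-\eta_{(j-1)/n}$ and
$A_j(b)=-\alpha_j(b^{-1})$. By \eqref{ode}, $F_{Z_{\alpha_j}}$ is the time-one
map of the vector field $A_j$. The derivative of $A_i$ in the direction $A_j$ is
$-\alpha_i(b^{-1}\alpha_j(b^{-1})b^{-1})$, which is symmetric in $i,j$. So these
fields commute, and the composition of their time-one maps is the time-one map of
their sum. That is, $Z_{\alpha_n}+\dots+Z_{\alpha_1}\sim Z_\eta$. This array has
the profile $(\eta_t)$, and it satisfies (L) because
$\max_j\|Z_{\alpha_j}\|\to0$. Proposition \ref{LF} gives $Z[\eta_t]\sim Z_\eta$.

Conversely, assume $m_1=m_1^0$. Let $\gM=\gB^{**}$ act in the universal
representation, and let $\eta=W^*\pi(\cdot)W$ be the minimal Stinespring
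representation, on a Hilbert space $\cK$. Extend $\pi$ normally to $\gM$. By
Arveson's Radon--Nikodym theorem (\cite{Ar}, Theorem 1.4.2), there is an
increasing family $E_t\in\pi(\gM)'$, with $E_0=0$ and $E_1=1$, such that
$\eta_t=W^*E_t\pi(\cdot)W$. We will show that
\begin{equation}\label{goal}
\pi(\eta_t(c))=E_t\pi(\eta(c))
\end{equation}
for all $t$ and all $c\in\gB$. This suffices, since it implies
\[
E_s\pi(\eta_t(c))=\pi(\eta_t(c))E_s=E_t\pi(\eta(c))E_s=E_t\pi(\eta_s(c)),
\]
and multiplication by $W^*\pi(b_1)$ and $\pi(b_3)W$ gives (S).

The two profiles have the same map $u_1$. Expanding \eqref{ode}, we get
\[
\int_0^1d\eta_s(m_s(Q))=\int_0^1\eta(m_s^0(Q))\,ds=\frac{\eta(m_1(Q))}{k+1}
\]
for every monomial $Q$ of degree $2k$ over $\gM$. Since $Q$ may be multiplied by
$\gM$ on both sides, minimality gives
\begin{equation}\label{op}
\int_0^1dE_s\,\pi(m_s(Q))=\frac{\pi(m_1(Q))}{k+1},
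\end{equation}
where the Riemann sums converge in norm.

Let $\gD$ be either $\gB$ or $\gM$. Call a state $\varrho$ on $B(\cK)$
\emph{$\gD$-pure} if $\omega=\varrho\circ\pi$ is a pure state of $\gD$. For such a
state put $\lambda_s=\varrho(E_s)$. The positive functional
$\varrho(E_s\pi(\cdot))$ on $\gD$ is dominated by $\omega$, so it equals
$\lambda_s\omega$. Thus \eqref{op} gives
\begin{equation}\label{state}
\int_0^1\omega(m_s(Q))\,d\lambda_s=\frac{\omega(m_1(Q))}{k+1}.
\end{equation}
Extend $\omega$ normally to $\gD^{**}$. By separate weak$^*$ continuity,
\eqref{state} holds for monomials over $\gD^{**}$. The support $p\in\gD^{**}$ of
$\omega$ is a minimal projection, and $pap=\omega(a)p$ for all $a\in\gD^{**}$.
Consider the relation
\begin{equation}\label{scal}
\omega(\eta_t(c))=\lambda_t\,\omega(\eta(c))\quad\text{for all }t.
\end{equation}

\emph{Step 1. If $c\in\gD$ satisfies \eqref{scal} for all $\gD$-pure states, then
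it satisfies \eqref{goal}.}

Fix $t$. The operator $E_t$ is central in the C$^*$-algebra generated by $E_t$
and $\pi(\gD)$. Hence every pure state of that algebra is pure on $\pi(\gD)$, and
so extends to a $\gD$-pure state. By \eqref{scal}, it vanishes on
$\pi(\eta_t(c))-E_t\pi(\eta(c))$. This element is therefore zero.

\emph{Step 2. Every minimal projection $q\in\gD^{**}$ satisfies \eqref{scal}.}

Define scalars by $p\eta_t(q)p=\alpha_tp$ and $q\eta_t(p)q=\beta_tq$. We may
assume $\alpha_1>0$. Put $a_0=a'_0=1$ and
\[
m_t((pxqxp)^k)=a_k(t)p,\qquad m_t((qxpxq)^k)=a'_k(t)q .
\]
Let $f_t$ and $g_t$ be the reciprocals of the formal series $\sum a_k(t)z^k$ and
$\sum a'_k(t)z^k$. Relation \eqref{rec} becomes
\[
f_t=1-z\int_0^t\frac{d\alpha_s}{g_s},\qquad
g_t=1-z\int_0^t\frac{d\beta_s}{f_s}.
\]
With $\gamma=\alpha+\beta$, it follows that $f_tg_t=1-z\gamma_t$ and
$df/f=-z\,d\alpha/(1-z\gamma)$. Hence
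\begin{equation}\label{exp}
\sum_{k\geq0}a_k(t)z^k
=\exp\Big(\sum_{k\geq0}z^{k+1}\int_0^t\gamma_s^k\,d\alpha_s\Big).
\end{equation}
The same formula holds for the linear profile. So $m_1=m_1^0$ implies
$\int_0^1\gamma^kd\alpha=\alpha_1\gamma_1^k/(k+1)$, and Lemma \ref{unif} shows
that $\gamma$ is proportional to $\alpha$. Now \eqref{exp} gives
$a_k(t)=a_k(1)(\alpha_t/\alpha_1)^k$, with $a_k(1)>0$. Inserting this in
\eqref{state} and using Lemma \ref{unif} again, we get
$\alpha_t=\alpha_1\lambda_t$, as claimed.

A minimal projection of $\gM$ remains minimal in $\gM^{**}$. Steps 1 and 2 with
$\gD=\gM$ therefore show that \eqref{goal} holds for every minimal projection of
$\gM$.

\emph{Step 3. For $\gD=\gB$, every $c\in\gM$ satisfies \eqref{scal}.}

Write $\psi_t=\omega\circ\eta_t$. These functionals are normal on $\gM$. So it
suffices to treat positive $c\in\gM e$, where $e$ is a central projection and
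either the center of $\gM e$ has no atoms or $\gM e$ is a factor. We use the
monomials
\[
Q=(pxc_1xp)(pxc_2xp)\cdots(pxc_kxp),\qquad c_i\in\gM e.
\]

Suppose first that the center of $\gM e$ has no atoms. Take $c_i=ce_i$, where
$e_1,\dots,e_k$ are central projections with sum $e$. The terms with $r>2$ in
\eqref{rec} vanish, because the $e_i$ are central and orthogonal. Therefore
$\omega(m_s(Q))=\prod_i\psi_s(ce_i)$. By Lyapunov's convexity theorem, the $e_i$
can be chosen with $\psi_s(ce_i)=\psi_s(c)/k$ for all $s$ in any prescribed
finite set. Since these functions of $s$ are monotone and $\psi_s(c)$ is
continuous, we can make $\psi_s(ce_i)$ uniformly close to $\psi_s(c)/k$. In the
limit, \eqref{state} gives
\begin{equation}\label{power}
\int_0^1\psi_s(c)^k\,d\lambda_s=\frac{\psi_1(c)^k}{k+1},
\end{equation}
and Lemma \ref{unif} gives \eqref{scal}.

Suppose now that $\gM e$ is a factor. We may assume $\psi_1(e)>0$, so that $\pi$
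is injective on $\gM e$. If $e\eta(p)=0$, then $e\eta_s(p)=0$ for all $s$. With
$c_i=c$, the terms with $r>2$ in \eqref{rec} vanish again, and we get
\eqref{power} directly.

If $e\eta(p)\neq0$, the elements $a\eta(p)a'$ with $a,a'\in\gM e$ span a weak$^*$
dense ideal of $\gM e$. Since \eqref{goal} holds for $p$, we have
$E_t\pi(a\eta(p)a')\in\pi(\gM e)$. Hence $E_t\pi(e)$ belongs to the factor
$\pi(\gM e)$ and commutes with it, so $E_t\pi(e)=\beta_t\pi(e)$ for a scalar
$\beta_t$. Consequently
\[
\eta_t=\beta_t\eta\ \text{ on }\gM e,\qquad e\eta_t(p)=\beta_t\,e\eta(p).
\]
These are the only values of $\eta_t$ that enter \eqref{rec} for monomials whose
coefficients lie alternately in $\C p$ and in $\gM e$. By induction,
$m_t(Q)=\beta_t^km_1(Q)$. For $c_i=e$, Jensen's inequality gives
$\omega(m_1(Q))\geq\psi_1(e)^k>0$. Then \eqref{state} and Lemma \ref{unif} give
$\beta=\lambda$, which proves \eqref{scal}.

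Steps 3 and 1 with $\gD=\gB$ prove \eqref{goal}.
\end{proof}

\section{Central limit theorem}\label{clt}

Call a profile \emph{tracial} if $\gB$ has a faithful tracial state $\tau$ such
that $\tau(\eta_t(a)b)=\tau(a\eta_t(b))$ for all $t,a,b$. This is the case when
each summand, taken separately, comes from an algebra on which $\tau\circ\Phi$ is
a trace.

\begin{thm}\label{main}
Let $\gB$ be a unital C$^*$-algebra. Consider an array of centered variables of
finite variance with profile $(\eta_t)$, and put $\eta=\eta_1$. Then any two of
the following statements imply the third:
\begin{enumerate}
\item[(C)] $S_n$ converges in distribution to the arcsine variable $Z_\eta$;
\item[(L)] $\sum_j\la b\zeta_{n,j},\chi(X_{n,j})b\zeta_{n,j}\ra\to0$ for all
$b\in\gB$;
\item[(S)] $\eta_s(b_1\eta_t(b_2)b_3)=\eta_t(b_1\eta_s(b_2)b_3)$ for all $s,t$
and all $b_1,b_2,b_3\in\gB$.
\end{enumerate}
If $\gB=M_N(\C)$, or if the profile is tracial, then \emph{(C)} holds if and only
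if both \emph{(L)} and \emph{(S)} hold.
\end{thm}

\begin{proof}
By Proposition \ref{LF}, (L) means that $S_n\to Z[\eta_t]$. By Theorem
\ref{rigid}, (S) means that $Z[\eta_t]\sim Z_\eta$. The first assertion follows.

It remains to deduce (L) from (C) in the two special cases. We apply Lemma
\ref{nec} with $\eta'_t=t\eta$, and write $h_t=\eta_t(1)$.

Let $\gB=M_N(\C)$, with matrix units $e_{pq}$. Since
$\sum_{p,q}e_{pq}^*ae_{pq}=\Tr(a)1$,
\[
\sum_{p,q}\Tr\int_0^1d\eta_t(e_{pq}^*h_te_{pq})
=\int_0^1\Tr h_t\,d(\Tr h_t)=\tfrac12(\Tr h_1)^2 .
\]
The profile $(\eta'_t)$ gives the same value. So the positive matrices
$\Theta(e_{pq}^*,1,e_{pq})$ have total trace zero, and they all vanish.

In the tracial case let $b=b^*$. The form $(h,h')\mapsto\tau(hbh'b)$ is
symmetric, and $h_t$ is increasing and norm continuous. Hence
\[
\tau\Big(\int_0^1d\eta_t(bh_tb)\Big)=\int_0^1\tau(dh_t\,bh_tb)
=\tfrac12\tau(h_1bh_1b).
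\]
Again $(\eta'_t)$ gives the same value, so $\Theta(b,1,b)=0$ by faithfulness.

In both cases Lemma \ref{nec} gives (L).
\end{proof}

The existence of a profile can be replaced by a compactness assumption, which is
automatic when $\gB$ is finite dimensional.

\begin{cor}\label{cor}
Let $\gB$ be separable. Consider an array such that
$\max_j\|\eta_{n,j}(1)\|\to0$ and $\sum_j\eta_{n,j}\to\eta\neq0$ pointwise.
Suppose that $\{\eta_n^{(k)}(b)\}_{n,k}$ is relatively compact for each $b$. Then
any two of \emph{(C)}, \emph{(L)} and
\[
\max_{k,l}\big\|\eta_n^{(k)}(b_1\eta_n^{(l)}(b_2)b_3)
-\eta_n^{(l)}(b_1\eta_n^{(k)}(b_2)b_3)\big\|\to0\qquad(b_1,b_2,b_3\in\gB)
\]
imply the third. If $\gB=M_N(\C)$, then \emph{(C)} holds if and only if
\emph{(L)} holds and
\[
\max_k\Big\|\eta_n^{(k)}-\frac{\Tr\eta_n^{(k)}(1)}{\Tr\eta(1)}\,\eta\Big\|\to0 .
\]
\end{cor}

\begin{proof}
Take a faithful state $\phi$ and put
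$t_{n,k}=\phi(\eta_n^{(k)}(1))/\phi(\eta_n^{(k_n)}(1))$. On a compact set of
positive elements, $\phi(a)\to0$ forces $\|a\|\to0$. So the piecewise linear
paths through the points $(t_{n,k},\eta_n^{(k)})$ are equicontinuous. By the
Arzel\`a--Ascoli theorem and a diagonal argument, every subsequence of rows has a
further subsequence with a profile. Apply Theorem \ref{main} to these
subsequences.

For $\gB=M_N(\C)$, put $s=1$, $b_1=be_{pq}^*$, $b_2=1$ and $b_3=e_{pq}$ in (S),
and sum over $p,q$. This gives $\Tr(\eta_t(1))\eta(b)=\Tr(\eta(1))\eta_t(b)$,
which conversely implies (S).
\end{proof}

\begin{remark}
Convergence alone does not imply (L) in general. Let $\gB=\C^2$. Take a Hilbert
space $\cK$ with a unital representation $\pi$ of $\gB$, a vector $\zeta\in\cK$
and a bounded selfadjoint operator $T$ on $\cK$. Consider the module with the two
fibres $\C\oplus\cK$ and $\C$. Put $\xi=(1\oplus0,1)$, and let $b=(b_1,b_2)$ act
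on the left as $(b_1\oplus\pi(b),b_2)$. The variable
$X=\left(\left(\begin{smallmatrix}0&\zeta^*\\ \zeta&T\end{smallmatrix}\right),
0\right)$ is centered, and
\[
F_X(b)=\big(b_1-\la\zeta,(\pi(b)-T)^{-1}\zeta\ra,\ b_2\big).
\]

Let $\rho$ be the semicircle law on $[-\sqrt2,\sqrt2]$, with Cauchy transform
$z-\sqrt{z^2-2}$. For $1\leq j\leq n$ define $X_{n,j}$ by taking
$\cK=L^2(\rho)$, $\pi(b)=b_2$, $\zeta=n^{-1/2}$, and $T$ the multiplication by
the coordinate. For $n<j\leq2n$ let $X_{n,j}$ be the Bernoulli variable with
variance $b\mapsto(0,b_2/n)$. Then
\[
F_{S_n}(b)\to\Big(b_1-b_2+\sqrt{b_2^2-2},\ \sqrt{b_2^2-2}\Big).
\]
By \eqref{ode}, this is $F_{Z_\eta}$ for the total variance $\eta(b)=(b_2,b_2)$,
so (C) holds. But for $b=1$ the sum in (L) tends to $(\int\chi\,d\rho,0)\neq0$.
We do not classify the arrays that satisfy (C) and violate (L).

The same construction shows that the case $b=1$ of (L) is not sufficient. Take
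$n$ copies of the variable with $\cK=\C^2$, $\pi(b)=b_1\oplus b_2$,
$\zeta=n^{-1/2}(1,1)$, and $T$ the projection onto $\C(1,-1)$. The profile is
linear. Condition (L) holds for $b=1$ and fails for $b=(1,-1)$, so (C) fails.
\end{remark}

\section{Identically distributed summands}\label{iid}

For identically distributed summands we assume nothing about moments, centering
or profiles. We will use the map
\begin{equation}\label{H}
H_X(b)=\Phi(K(b))=bG_X(b)\,(b-F_X(b)),\qquad
H_X(iy)=\Phi\Big(\frac{y^2X-iyX^2}{y^2+X^2}\Big).
\end{equation}

\begin{thm}\label{sqrt}
Let $X$ be any random variable over $\gB$, and let $S_n$ be the sum of $n$ copies
of $X/\sqrt n$. Then $S_n$ converges in distribution to some random variable if
and only if $X$ has finite variance and is centered. In that case the limit is
$Z_\eta$, where $\eta$ is the variance of $X$.
\end{thm}

\begin{proof}
If $X$ is centered with variance $\eta$, the array has the profile $(t\eta)$.
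Condition (L) reads $\la bX\xi,\chi(X/\sqrt n)bX\xi\ra\to0$, which holds by the
functional calculus. So $S_n\to Z_\eta$.

Conversely, suppose $S_n\to Y$. Put $g=F_X-\id$ and
\[
A_n(b)=n(F_{X/\sqrt n}(b)-b)=\sqrt n\,g(\sqrt n\,b).
\]
Since $F_Y(iy)=iy+o(y)$, Lemma \ref{iter} shows that $A_n(iy)$ is bounded in $n$
for some $y$. By Lemma \ref{pick}, $\|A_n(i)\|\leq M$ for some $M$. For
$w\in\bH_y$, the same lemma gives
\[
\|g(w)\|\leq\Big(1+\frac{\|w-i\sqrt n\|}{y^{1/2}n^{1/4}}\Big)^2\frac M{\sqrt n}
\longrightarrow\frac My .
\]
Hence $\|A_n\|\leq M/y$ on $\bH_y$, and so $\|F_{S_n}(iy)-iy\|\leq M/y$. Lemma
\ref{iter} now yields
\[
\|F_{S_n}(iy)-iy-A_n(iy)\|\leq M^2y^{-3}.
\]

Let $f_s(x)=x(1+x^2/s^2)^{-1/2}$ and $\Sigma(s)=\Phi(f_s(X)^2)$. By \eqref{H} and
the boundedness of $s\,g(is)$, we have
$\Sigma(y\sqrt n)=y\im A_n(iy)+o(1)$. Since $F_{S_n}(iy)$ converges and $\Sigma$
is increasing,
\[
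\limsup_{s,s'\to\infty}\|\Sigma(s)-\Sigma(s')\|\leq2M^2y^{-2}
\]
for every $y$. So $\Sigma(s)$ converges in norm. For $s>s'$ we have
$(f_s-f_{s'})^2\leq f_s^2-f_{s'}^2$, so $f_s(X)\xi$ converges as well. Since
$(1+X^2/s^2)^{-1/2}\xi\to\xi$ and $X$ is closed, $\xi\in\dom X$. Finally,
$\la\xi,X\xi\ra=\lim_{s\to\infty}H_X(is)=0$, because $g(is)\to0$.
\end{proof}

The last result allows arbitrary normalizations and infinite variance. Put
$\theta(x)=x/(1+x^2)$. The comparison of iterates with a flow follows the idea of
\cite{AW14}.

\begin{thm}\label{gned}
Let $X_n$ be any random variables over $\gB$, let $k_n\to\infty$, and let $S_n$
be the sum of $k_n$ copies of $X_n$. Let $\eta$ be completely positive and put
$\zeta_n=\sqrt{k_n}\,\theta(X_n)\xi_n$. Then $S_n\to Z_\eta$ if and only if, for
all $b\in\gB$,
\begin{enumerate}
\item[(a)] $k_n\Phi(\theta(X_n))\to0$ and $k_n\Phi(\chi(X_n)^2)\to0$;
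\item[(b)] $\la\zeta_n,b\zeta_n\ra\to\eta(b)$;
\item[(c)] $\la b\zeta_n,\chi(X_n)b\zeta_n\ra\to0$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $A_n=k_n(F_{X_n}-\id)$ and $A(b)=-\eta(b^{-1})$. We first show that
$S_n\to Z_\eta$ if and only if $A_n\to A$ pointwise.

Fix $V>\|\eta(1)\|$. The constants in $O(\cdot)$ will depend only on $V$. Let $y$
be large and $b\in\bH_y$. Put $w_j=F_{X_n}^{\circ j}(b)$, and let $u_t$ solve
$\dot u=A(u)$ with $u_0=b$. Under either hypothesis $\|A_n(b)\|\leq2V/y$ for
large $n$; when $S_n\to Z_\eta$, this follows from Lemma \ref{iter}. By Lemma
\ref{pick}, on the ball of radius $y/2$ about $b$ the map $A_n$ is bounded by
$6V/y$ and has Lipschitz constant $12V/y^2\leq1/2$. This ball contains $w_j$ for
$j\leq k_n$ and $u_t$ for $t\leq1$.

If $A_n\to A$, the convergence is uniform along the path $u$. So
$e=\max_j\|w_j-u_{j/k_n}\|$ satisfies $e\leq e/2+o(1)$. By Lemma \ref{pick},
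$S_n\to Z_\eta$.

Conversely, let $S_n\to Z_\eta$. Since $u_1=b+A(b)+O(y^{-3})$, Lemma \ref{iter}
gives
\begin{equation}\label{three}
A_n(b)=A(b)+O(y^{-3})+o(1),
\end{equation}
uniformly on compact subsets of $\bH_y$ by equicontinuity. Put $b_t=b+tA(b)$.
Then $u_t=b_t+O(y^{-3})$ and $w_j=b_{j/k_n}+O(y^{-3})+o(1)$. The Lipschitz bound
gives
\[
w_{k_n}-u_1=\int_0^1(A_n-A)(b_t)\,dt+O(y^{-5})+o(1),
\]
and the left side tends to $0$. By \eqref{three} applied on $\bH_{y/2}$, the
integrand is $O(y^{-3})+o(1)$ on the complex disc $|t|\leq y^2/(2V)$. By Cauchy's
estimate, it varies by $O(y^{-5})+o(1)$ on $[0,1]$. Thus \eqref{three} holds with
$O(y^{-5})$ in place of $O(y^{-3})$.

Now fix $h>0$ in $M_d(\gB)$ and arbitrary states $\phi_n$. Any subsequence has a
further subsequence along which $\phi_n(\eta(h^{-1}))\to\kappa$ and
$\phi_n(A_n(zh))\to f(z)$ locally uniformly for $\im z>0$. Then $\im f\geq0$, and
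$y^5(f(iy)-i\kappa/y)$ is bounded as $y\to\infty$. By Nevanlinna's theorem,
$f(z)=\int(x-z)^{-1}d\rho(x)$ for a positive measure $\rho$ of mass $\kappa$.
Moreover,
\[
\int\frac{x^2y^2}{x^2+y^2}\,d\rho(x)=y^2(\kappa-y\im f(iy))\to0 .
\]
So $\rho$ is concentrated at $0$ and $f(z)=-\kappa/z$. As the states were
arbitrary, $A_n(ih)\to A(ih)$ in norm. Lemma \ref{pick} gives $A_n\to A$.

By \eqref{H}, $A_n\to A$ is equivalent to
\begin{equation}\label{kH}
k_nH_{X_n}(b)\to\eta(b^{-1})\quad\text{for all }b\in\bH,
\end{equation}
since either relation forces $bG_{X_n}(b)\to1$. It remains to compare \eqref{kH}
with (a)--(c).

At $b=i$ and $b=2i$, relation \eqref{kH} gives $k_n\Phi(\theta(X_n))\to0$ and
$k_n\Phi(y^2X_n^2(y^2+X_n^2)^{-1})\to\eta(1)$ for $y=1,2$. We have
\[
\frac{4x^2}{4+x^2}-\frac{x^2}{1+x^2}\geq\tfrac34\chi(x)^2,\qquad\theta^2\leq\chi .
\]
So \eqref{kH} implies (a) and the boundedness of $\zeta_n$. Conditions (a) and
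(b) imply the same, so we may assume both properties.

Write $\xi_n=u+v$ with $v=\chi(X_n)\xi_n$. Then $\|v\|=o(k_n^{-1/2})$,
$u\in\dom X_n$ and $X_nu=k_n^{-1/2}\zeta_n$. Also
$\la u,X_nu\ra=\Phi(\theta(X_n))-\la v,X_nu\ra=o(k_n^{-1})$. Let $R_n$ be the
resolvent of $X_n$ and $D_n(b)=R_n(b)-b^{-1}$. Lemma \ref{res}(iii) gives
\[
k_nH_{X_n}(b)=\la\zeta_n,R_n(b)\zeta_n\ra+o(1).
\]
By Lemma \ref{res}(i), conditions (b) and (c) now imply \eqref{kH}.

Conversely, assume \eqref{kH}. Since $\theta^2\chi\leq\chi^2$, condition (a) shows
that $D_n(i)\zeta_n$ and $D_n(i)^*\zeta_n$ tend to $0$. The $(1,2)$ entry of
\eqref{kH} at $\left(\begin{smallmatrix}i&c\\0&i\end{smallmatrix}\right)$, with
$\|c\|<2$, then gives $\la\zeta_n,c\zeta_n\ra\to\eta(c)$. This proves (b).
Consequently $\la\zeta_n,D_n(ih)\zeta_n\ra\to0$ for all $h>0$. By Lemma
\ref{res}(ii) and (i), $\|\chi(X_n)^{1/2}h^{-1}\zeta_n\|\to0$. The elements
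$h^{-1}$ span $\gB$, so (c) holds.
\end{proof}

\end{document}
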